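\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\cone}{cone}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremI}{Theorem I}
\newtheorem*{theoremII}{Theorem II}
\newtheorem*{claimnonum}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title[Isomorphism of $\ell$-groups with few generators]
{Isomorphism of lattice-ordered Abelian groups with few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a variety of algebras and an integer $n\geq 1$, the \emph{isomorphism
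problem for $n$ generators} asks for an algorithm that decides whether two
finite presentations on $n$ generators define isomorphic algebras. Glass and
Madden proved in 1984 that for lattice-ordered Abelian groups there is no such
algorithm when $n=10$. We show that the problem is solvable precisely when
$n\leq 4$, and that for $n=5$ it is unsolvable even with one presentation held
fixed. In geometric terms, piecewise linear homeomorphism of subpolyhedra of the
$d$-sphere is decidable precisely when $d\leq 3$. The proofs use the
Baker-Beynon duality, the Haken-Matveev theory of $3$-manifolds with boundary
pattern, and general position in dimension four.
\end{abstract}
\maketitle

\section{Introduction.}\label{s:intro}

Let $\VV$ be a variety of algebras in a finite signature. A finite set of
equations in the variables $x_1,\ldots,x_n$ presents a member of $\VV$, and very
different presentations may yield the same algebra. For each $n$ this leads to
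two decision problems.
\begin{enumerate}
\item[(A)] \emph{The isomorphism problem.} Given two finite presentations on $n$
generators, decide whether they define isomorphic algebras.
\item[(B)] \emph{The recognition problem for a fixed algebra $G$.} Given one
finite presentation on $n$ generators, decide whether it defines an algebra
isomorphic to $G$.
\end{enumerate}
A solution to (A) solves (B). Moreover, one can always add a redundant generator
to a presentation, so that (A) can only become harder as $n$ grows. If it is
unsolvable for some $n$, there is a least such $n$.

In this paper we find that least value when $\VV$ is the variety of
lattice-ordered Abelian groups, or \emph{$\ell$-groups} for short. These are the
Abelian groups equipped with a lattice order that is invariant under
translations. Finitely many relations $w_1=0,\ldots,w_k=0$ are equivalent to the
single relation $|w_1|+\cdots+|w_k|=0$, where $|x|=x\vee -x$. A finite
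presentation is therefore just a term $w$. We write $G(w)$ for the $\ell$-group
it presents.

By the duality of Baker and Beynon \cite{baker,beynon1,beynon2}, a term $w$ in
$n$ variables determines a polyhedron $P(w)$ in the sphere $S^{n-1}$, and $G(w)$
is classified by the piecewise linear (PL) type of $P(w)$. For example, the
relation $x\wedge y\wedge z=0$ defines the boundary of an octant of $\R^3$, which
meets $S^2$ in a circle. So this relation presents the free $\ell$-group on two
generators, whose polyhedron is all of $S^1$. We recall the duality in
Section~\ref{s:duality}.

Glass and Madden \cite{gm} combined the duality with Markov's theorem on closed
$4$-manifolds \cite{markov} to show that (A) is unsolvable for ten generators,
although the word problem is solvable. At the other end, (A) is solvable for
three generators, by the classification of two-dimensional polyhedra
\cite{whittlesey}. See \cite{gp} for the model theory of this case, and
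\cite{mundici} for related decision problems. Markov's theorem has since been
much sharpened \cite{gordon,tancer,tworelator}. However, no closed $4$-manifold
other than the sphere embeds in $S^4$, so closed manifolds cannot be used with
fewer than six generators. Likewise, the solution of the homeomorphism problem
for closed orientable $3$-manifolds \cite{kuperberg} does not cover four
generators. Subpolyhedra of $S^3$ have boundary, singularities, and parts of
different dimensions.

Our Theorem I states that \emph{the isomorphism problem for $\ell$-groups on four
generators is solvable}. In Section~\ref{s:four} we cut a subpolyhedron of $S^3$
open along its singular graph. What remains is a manifold whose boundary carries
a graph, called a pattern, and a colouring that records how to undo the cuts.
Such manifolds are compared in Section~\ref{s:haken} by means of Matveev's
recognition theorem \cite{matveev}.

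The closest precedent for this strategy is the algorithm of Friedl, Munser,
Quintanilha and Santos Rego for spatial graphs \cite{fmqs}. From it we take the
idea of encoding decorations in a pattern, after a canonical decomposition into
pieces to which Matveev's theorem applies. In our setting a piece may have
boundary components with no pattern at all. Their colours, and the orientation of
the piece, must nonetheless be respected. For instance, join two trefoil knot
exteriors by a $1$-handle. The result lies in $S^3$, and its PL type depends on
whether the two trefoils have the same handedness, although the pieces are
homeomorphic either way. We overcome this difficulty in Lemma~\ref{l:curves}, by
producing canonical curves on the unmarked components.

Theorem II, proved in Section~\ref{s:five}, states that \emph{there is an
$\ell$-group on five generators whose recognition problem is unsolvable for
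$n=5$}. Its proof is much shorter than that of Theorem I. Together, the two
theorems show that the least value sought is five.

\section{Duality for finitely presented $\ell$-groups.}\label{s:duality}

Polyhedra are compact. Manifolds, homeomorphisms and isotopies are PL; our
reference is \cite{rs}. As input to an algorithm, a polyhedron is given by a
triangulation, and its subpolyhedra by subcomplexes. We take $S^{n-1}$ to be the
boundary of the cube $[-1,1]^n$. A polyhedron in $\R^n$ is \emph{rational} if it
is a finite union of simplices with vertices in $\Q^n$.

A term $w(x_1,\ldots,x_n)$, evaluated in the $\ell$-group $\R$, defines a
positively homogeneous piecewise linear function on $\R^n$. Set
\[
P(w)=\{x\in S^{n-1}\mid w(x)=0\}.
\]

\begin{lemma}[The Baker-Beynon Duality]\label{l:duality}
The sets $P(w)$, as $w$ ranges over the terms in $n$ variables, are exactly the
rational polyhedra contained in $S^{n-1}$. For any two terms $w$ and $w'$,
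possibly in different numbers of variables, $G(w)$ and $G(w')$ are isomorphic if,
and only if, $P(w)$ and $P(w')$ are homeomorphic.
\end{lemma}
\begin{proof}
See \cite{baker,beynon1,beynon2}. This is the form of the duality that underlies
\cite{gm}.
\end{proof}

\begin{lemma}\label{l:effective}
From a term $w$ one can compute a triangulation of $P(w)$. From a rational
polyhedron $P\subseteq S^{n-1}$ one can compute a term $w$ in $n$ variables with
$P(w)=P$.
\end{lemma}
\begin{proof}
By recursion on $w$, list finitely many integral linear forms, including $0$,
such that at each point $w$ agrees with one of them. The hyperplanes on which two
distinct forms of the list agree cut the faces of the cube into polytopes. The
set $P(w)$ is a subcomplex of this polytopal complex, and barycentric subdivision
triangulates it. For the second assertion, enumerate all terms and test whether
$P(w)=P$. The search ends by Lemma~\ref{l:duality}.
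\end{proof}

\section{Decorated three-manifolds.}\label{s:haken}

The goal of this section is Lemma~\ref{l:decorated}, which supplies the
three-dimensional part of our algorithm.

\begin{definition}\label{d:pair}
A \emph{pair} $(M,\Gamma)$ consists of a compact oriented $3$-manifold $M$, each
component of which embeds in $S^3$, and a \emph{pattern} $\Gamma$, that is, a
possibly empty graph in $\partial M$ without isolated points. The \emph{faces} of
the pair are the components of $\partial M\setminus\Gamma$. A subset of $M$ is
\emph{clean} if it misses $\Gamma$. The pair is \emph{reduced} if
\begin{enumerate}[(i)]
\item every $2$-sphere in the interior of $M$ bounds a ball, and
\item the boundary of every clean properly embedded disc bounds a clean disc in
$\partial M$.
\end{enumerate}
A \emph{decorated pair} is a pair in which each face has been assigned a positive
integer, its \emph{colour}. An \emph{equivalence} of decorated pairs is a
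homeomorphism that preserves orientations, patterns and colours.
\end{definition}

Reduced pairs are called irreducible and boundary irreducible in \cite{matveev}.
As in that book, boundary compressions of surfaces are always along clean discs.
A torus, or a clean properly embedded annulus, in a reduced pair is
\emph{essential} if it is incompressible and not parallel to a clean torus or
annulus in $\partial M$. A reduced pair is \emph{simple} if it contains no
essential torus or annulus. The \emph{complexity} of a properly embedded surface
$S$ in general position with $\Gamma$ is $-\chi(S)+|\partial S\cap\Gamma|$.

\begin{lemma}[The Haken-Matveev Algorithms]\label{l:matveev}\leavevmode
\begin{enumerate}[\rm(1)]
\item It is decidable whether a pair is reduced, and whether it is simple.
\item Given two connected reduced pairs with non-empty boundary, neither of them
a ball, it is decidable whether there is a homeomorphism between them that
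carries one pattern onto the other.
\item In a connected reduced pair $(M,\Gamma)$ one can construct the \emph{JSJ
system}, a finite family of disjoint essential tori and annuli that is canonical
up to isotopy preserving $\Gamma$. Cut $M$ along it, and give each resulting
\emph{chamber} the pattern formed by $\Gamma$ and the boundary curves of the
annuli. Then each chamber is simple, or Seifert fibred with pattern a union of
fibres, or an interval bundle with pattern contained in its vertical boundary.
\item Let $(M,\Gamma)$ be connected and simple, and let $k$ be an integer.
Consider the connected, two-sided, incompressible and boundary incompressible
surfaces in $M$ with non-empty boundary and complexity at most $k$. They fall
into finitely many classes under those homeomorphisms of the pair whose
restriction to $\partial M$ is isotopic to the identity, and representatives of
all the classes can be constructed.
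\end{enumerate}
\end{lemma}
\begin{proof}
All of this is in \cite{matveev}. For (1) see Sections 4.1 and 6.4 there, for (3)
Section 6.4, and for (4) Section 6.3. Item (2) is \cite[Theorem 6.1.6]{matveev}.
That theorem concerns Haken pairs, and the pairs in (2) are Haken because an
irreducible manifold with non-empty boundary is a handlebody or is sufficiently
large; cf.~\cite[Section 7]{fmqs}.
\end{proof}

Item (2) says nothing of colours or orientations. We shall encode them by
attaching small trees to the pattern. A tree cannot simply be drawn on a clean
component of $\partial M$, since a curve encircling it would violate (ii) in
Definition~\ref{d:pair}. The next lemma gives us something to attach it to. Call a
pair a \emph{product} if it is homeomorphic to $(F\times[0,1],\emptyset)$ for a
closed surface $F$. A simple closed curve on a surface is \emph{essential} if it
bounds no disc there.

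\begin{lemma}\label{l:curves}
Let $(M,\Gamma)$ be a connected reduced pair that is neither a ball nor a
product, and let $F$ be a clean component of $\partial M$. One can compute a
non-empty finite set $C(F)$ of isotopy classes of essential simple closed curves
on $F$, in such a way that $h(C(F))=C(h(F))$ for every homeomorphism $h$ of pairs.
\end{lemma}
\begin{proof}
The surface $F$ is incompressible, and it has positive genus because $M$ is not a
ball. Construct the JSJ system. If some of its annuli meet $F$, let $C(F)$
consist of their boundary curves on $F$. These curves are essential, because the
annuli are incompressible. Otherwise $F$ is a clean boundary component of a
chamber $(Q,\Delta)$, and we distinguish two cases.

\emph{Case 1: the chamber is simple.} The kernel of $H_1(F;\Q)\to H_1(Q;\Q)$ is
isotropic for the intersection form of $F$, so it is a proper subspace. Hence
some class in $H^1(Q;\Z)$ has non-zero restriction to $F$. Represent its dual by
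an oriented properly embedded surface, and perform compressions and boundary
compressions as long as possible. These preserve the class in $H_2(Q,\partial Q)$.
Thus the final surface meets $F$ in a homologically non-trivial cycle, and one of
its components has an essential boundary curve on $F$.

Consequently there is a least $k$ such that some surface as in
Lemma~\ref{l:matveev}(4) has an essential boundary curve on $F$. Let $C(F)$
consist of all essential boundary curves on $F$ of all such surfaces, for this
$k$. By Lemma~\ref{l:matveev}(4), the set $C(F)$ is finite, and both $k$ and
$C(F)$ can be computed.

\emph{Case 2: the chamber is not simple.} First note that $(Q,\Delta)$ is not a
product. If it were, its second boundary component would be either a component
of $\partial M$, making $(M,\Gamma)$ a product, or a torus of the JSJ system
parallel to $F$, which is not essential. Also, $Q$ contains no closed
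non-orientable surface, because it embeds in $S^3$. An interval bundle having $F$
in its horizontal boundary would have closed base, and we have just excluded both
the trivial and the twisted bundle. So $Q$ is Seifert fibred, and $F$ is a torus.

If $Q$ is $F\times[0,1]$, then $\Delta$ is a non-empty union of parallel fibres on
the other boundary torus. Let $C(F)$ consist of the curve of $F$ parallel to them.
If not, then $Q$ is none of the solid torus, the thickened torus, and the twisted
interval bundle over the Klein bottle. Its Seifert fibration is then unique up to
isotopy \cite[Chapter VI]{jaco}, and we let $C(F)$ consist of the fibre. The base
of the fibration is orientable, since $Q$ contains no Klein bottle. So the fibre
is the only essential curve on $F$ that is central in $\pi_1(Q)$, and it can be
found by enumerating consequences of a presentation of this group.

In each case the definition of $C(F)$ involves no choices, which proves the last
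assertion.
\end{proof}

\begin{lemma}\label{l:reduced}
Equivalence of connected reduced decorated pairs with non-empty boundary is
decidable.
\end{lemma}
\begin{proof}
Let $(M,\Gamma)$ and $(M',\Gamma')$ be given. A connected reduced pair is a ball
exactly when it has a spherical boundary component, and products can be
recognised by Lemma~\ref{l:matveev}(2). We deal with these two kinds first.

The pattern of a reduced ball is empty or connected. Since homeomorphisms of the
boundary extend by coning, equivalence of two balls amounts to isomorphism of two
connected plane graphs with coloured faces, and is decidable. A product
$F\times[0,1]$ has self-homeomorphisms that exchange its ends or not, and
independently reverse its orientation or not. So it is classified by the genus of
$F$ and the unordered pair of its colours.

Suppose now that neither pair is a ball or a product. Let $m$ be the largest
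colour in use. On each clean component $F$ of $\partial M$ fix a curve from
$C(F)$ and add it to the pattern. If $F$ had colour $i$, give the one or two
resulting faces the colour $i+m$. The pair remains reduced, because a disc in $F$
cannot contain an essential curve. Do the same for $M'$, in each of the finitely
many possible ways. By Lemma~\ref{l:curves}, an equivalence of the original pairs
can be isotoped to an equivalence of the enlarged pairs, for one of these ways.
Conversely, an equivalence of enlarged pairs preserves the boundary components
with colours greater than $m$, so it is an equivalence of the original pairs.
We may therefore assume that every face is adjacent to the pattern.

Call an \emph{edge} of a pattern any component of what remains after deleting the
points of valence other than $2$. An edge is an open arc or a circle. Choose
$r>4$ larger than all valences in $\Gamma$ and $\Gamma'$. Let $T_i$ be the tree
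obtained from a tripod with tips $a,b,c$ by attaching $r$ leaves at $b$ and $r+i$
leaves at $c$. Pick one point on each edge. On each of the two sides of the edge,
attach to that point a small copy of $T_i$ by its tip $a$, where $i$ is the colour
of the face on that side. Embed it so that the legs ending at $a,b,c$ occur in
positive cyclic order for the orientation of the boundary. This yields new
patterns $\widehat\Gamma$ and $\widehat\Gamma'$. The pairs remain reduced, because
a regular neighbourhood of the new pattern is also one of the old.

Any two ways of placing the trees are isotopic, by an isotopy that preserves the
old pattern. Hence an equivalence can be isotoped so as to carry $\widehat\Gamma$
onto $\widehat\Gamma'$. Conversely, let $h$ be a homeomorphism carrying
$\widehat\Gamma$ onto $\widehat\Gamma'$. The points of valence greater than $r$ are
precisely the tips $b$ and $c$. So $h$ maps each copy of $T_i$ to a copy of $T_i$,
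respecting $a$, $b$ and $c$. It follows that $h$ maps $\Gamma$ onto $\Gamma'$, and
preserves colours and orientations. Now apply Lemma~\ref{l:matveev}(2).
\end{proof}

We pass to arbitrary decorated pairs. A \emph{system} in $(M,\Gamma)$ is a finite
family $\cS$ of disjoint surfaces, each of which is a $2$-sphere in the interior
of $M$ or a clean properly embedded disc. Write $M_{\cS}$ for the result of
cutting $M$ along $\cS$ and capping both copies of each sphere with balls. It is a
decorated pair: each of its faces comes from a single face of $M$, whose colour
it inherits. The system is \emph{complete} if $M_{\cS}$ is reduced. Call a
component \emph{trivial} if it is a $3$-sphere, or a ball with empty pattern. For
$\cS$ complete, let $R(\cS)$ be the union of the non-trivial components of
$M_{\cS}$. Each of them has non-empty boundary, since it embeds in $S^3$.

The following is a decorated version of the uniqueness of decompositions along
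spheres and discs; cf.~\cite{bonahon,hm}. The argument is the classical one for
prime decompositions \cite[Section 1.1]{hatcher}.

\begin{lemma}\label{l:root}
Every decorated pair has a complete system, and one can be computed. If $\cS$ and
$\cT$ are complete, then $R(\cS)$ and $R(\cT)$ are equivalent.
\end{lemma}
\begin{proof}
By Kneser's theorem, some system of spheres achieves (i) in
Definition~\ref{d:pair}, and cutting along discs preserves (i). Regard each face as
the interior of a compact surface of genus $g$ with $b$ boundary circles. Cutting
along a disc that violates (ii) strictly decreases the sum of $(2g+b)^2$ over all
faces. So complete systems exist. To compute one, search through the systems that
are subcomplexes of subdivisions of $M$, and test them by
Lemma~\ref{l:matveev}(1).

\begin{claimnonum}
If a system $\cS^+$ contains a complete system $\cS$, then $\cS^+$ is complete,
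and $R(\cS^+)$ is equivalent to $R(\cS)$.
\end{claimnonum}
\begin{proof}[Proof of Claim]
It suffices to add one surface $S$, which we view inside the reduced pair
$M_{\cS}$. If $S$ is a sphere, it bounds a ball. If $S$ is a disc, then together
with a clean disc in the boundary it bounds a ball. Either way, cutting along $S$
only adds a trivial component, up to equivalence.
\end{proof}

Put $\cS$ and $\cT$ in general position, and argue by induction on the number of
components of their intersection. If they are disjoint, apply the Claim twice to
$\cS\cup\cT$. Otherwise choose a circle of intersection that is innermost on
$\cT$ or, if there are no circles, an outermost arc. It lies on some $S\in\cS$,
and cuts off from $\cT$ a disc whose interior misses $\cS$. Surger $S$ along this
disc, and push the two resulting surfaces $S',S''$ off $S$. Then
$\cS^+=\cS\cup\{S',S''\}$ is a system to which the Claim applies.

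The region between $S$, $S'$ and $S''$ gives a trivial component of $M_{\cS^+}$.
It is a $3$-sphere if $S$ is a sphere, and a ball with empty pattern if $S$ is a
disc. Moreover, it lies on only one side of $S$. Deleting $S$ from $\cS^+$ thus
amounts to taking a connected sum with a $3$-sphere, or a boundary sum with a
clean ball. Hence $\cS^+\setminus\{S\}$ is complete, and
$R(\cS^+\setminus\{S\})$ is equivalent to $R(\cS)$. This system meets $\cT$ in
fewer components than $\cS$ does.
\end{proof}

Following \cite{hm}, we call $R(\cS)$ the \emph{root} of the decorated pair.

\begin{lemma}\label{l:decorated}
Equivalence of connected decorated pairs is decidable.
\end{lemma}
\begin{proof}
We try in turn all colour-preserving bijections between the two sets of faces.
After recolouring, we may thus assume that each pair has exactly one face of each
colour $1,\ldots,f$. We show that such a pair $(M,\Gamma)$ is determined up to
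equivalence by its root $R$ and the Euler characteristics $\chi_1,\ldots,\chi_f$
of its faces. These data are invariants, and they can be computed and compared by
Lemmas~\ref{l:root} and~\ref{l:reduced}.

Take a complete system $\cS$, and let $N$ be obtained by cutting and capping along
its spheres only. All spheres in $M$ separate, so $M$ is the oriented connected
sum of the components of $N$. This determines $M$ up to equivalence, because any
two balls in the interior of a connected manifold are isotopic relative to the
boundary.

In turn, $N$ is obtained from $M_{\cS}$ by attaching $1$-handles compatibly with
the orientations. Both feet of each handle lie in faces of the same colour. Fix a
colour $i$, and form the graph whose vertices are the faces of $M_{\cS}$ of colour
$i$, and whose edges are the handles with feet in them. It is connected, because
$N$ has only one face of that colour. Join a new clean ball $B_i$ to one of these
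faces by a handle, which does not change $N$. By sliding feet over handles, turn
the graph into a star centred at $B_i$, together with some number $h_i$ of loops
at $B_i$. Any other trivial ball of colour $i$ is now a leaf, and can be deleted
along with its handle. These slides take place away from $\Gamma$ and from the
other colours.

Thus, apart from $3$-spheres, $N$ arises from $R$ as follows. For each $i$, join a
ball $B_i$ by one handle to every face of $R$ of colour $i$, and attach $h_i$
further handles to $B_i$. The positions of the feet do not matter, since faces
are connected. Finally, $h_i$ is determined by
\[
\chi_i=2-2h_i+\sum_{F}\bigl(\chi(F)-2\bigr),
\]
where $F$ ranges over the faces of $R$ of colour $i$.
\end{proof}

\section{Cutting a polyhedron open: the case of four generators.}\label{s:four}

\begin{theoremI}[The isomorphism problem]
There is an algorithm that decides whether two given polyhedra embeddable in
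$S^3$ are homeomorphic. Consequently, the isomorphism problem for $\ell$-groups
on at most four generators is solvable.
\end{theoremI}

Let $X\subseteq S^3$ be a polyhedron. The constructions below use only an abstract
triangulation of $X$. The embedding serves to restrict the links that may occur.

Call a point of $X$ \emph{ordinary} if its link is a $2$-sphere, a $2$-disc or a
circle, and let $\Sigma$ be the closed set of all other points. A triangle of $X$
lies in at most two tetrahedra. Hence $\Sigma$ is a subcomplex of the $1$-skeleton
of any triangulation of $X$.

Call $x\in\Sigma$ \emph{linear} if its link is homeomorphic to the suspension of a
finite, possibly empty, disjoint union $L$ of points and arcs. This can be decided
by inspection. Indeed, it says that the link is a pair of points, or an arc, or
has exactly two non-manifold points $p,q$ and is a union of arcs and discs that
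have $p,q$ on their boundaries and are otherwise disjoint.

Near a linear point, $X$ is homeomorphic to $\R\times\cone L$. The points of the
axis all have the same link, and the points off the axis are ordinary. So $\Sigma$
corresponds to the axis. The link of a $1$-simplex of $\Sigma$ is a proper
subpolyhedron of a circle, and so the interior points of such a simplex are
linear. Therefore the set $V_0$ of non-linear points of $\Sigma$ is finite, and
$\Sigma\setminus V_0$ consists of finitely many open arcs and circles.

Let $V$ consist of $V_0$ together with three points from each component of
$\Sigma\setminus V_0$. With vertex set $V$, the space $\Sigma$ is a graph without
loops or multiple edges. We call it the \emph{singular graph} of $X$. A linear
point can be slid along the axis by a homeomorphism of $X$ supported near it.
Hence any two choices of $V$ differ by a homeomorphism of $X$.

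Triangulate $X$ so that the points of $V$ are vertices, and pass to the second
barycentric subdivision. For $v\in V$ let $\Lambda_v$ be the link of $v$, and let
$X_0$ be the complement in $X$ of the open stars of the points of $V$. Then $X$ is
obtained from $X_0$ by coning off each $\Lambda_v$. An edge $e=\{u,v\}$ of the
singular graph meets $X_0$ in an arc $\alpha_e$, which runs from $\Lambda_u$ to
$\Lambda_v$.

\begin{definition}\label{d:cut}
Take disjoint copies of those closed simplices of $X_0$ that are not contained in
$\Sigma$. Whenever one of them is a face of another, glue the two copies
accordingly. The result $M$ is the \emph{cut manifold} of $X$. Writing
$\nu\colon M\to X_0$ for the natural map, we set
\[
A=\nu^{-1}(\Sigma),\qquad B_v=\nu^{-1}(\Lambda_v)\quad(v\in V).
\]
\end{definition}

\begin{lemma}\label{l:cut}
Each component of $M$ is a compact surface, or a compact $3$-manifold that embeds
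in $S^3$. The sets $B_v$ are disjoint submanifolds of $\partial M$ of codimension
zero. The set $A$ is a disjoint union of arcs in $\partial M$, which meet the sets
$B_v$ exactly in their endpoints, and $\nu$ maps each of these arcs
homeomorphically onto some $\alpha_e$.
\end{lemma}
\begin{proof}
The map $\nu$ is a homeomorphism over $X_0\setminus\Sigma$, which consists of
ordinary points of $X$. Near an interior point of $\alpha_e$, the space $X_0$ has
the form $\R\times\cone L$. Passing to $M$ replaces $\cone L$ by the disjoint union
of the cones over the components of $L$. Each of these cones is an interval or a
disc, with the apex on its boundary. Near an endpoint of $\alpha_e$ the same holds
with $[0,\infty)$ in place of $\R$, and there $\Lambda_v$ corresponds to
$\{0\}\times\cone L$.

This shows that $M$ is a manifold, and that $A$ and the $B_v$ lie in its boundary
as stated. It also shows that $A$ is a covering space of the union of those arcs
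$\alpha_e$ that meet $\nu(M)$. Finally, the interior of $M$ embeds in $X$, and $M$
embeds in its own interior by means of a collar.
\end{proof}

We indicate by primes the objects associated with a second polyhedron $X'$.

\begin{lemma}\label{l:criterion}
The polyhedra $X$ and $X'$ are homeomorphic if, and only if, there exist an
isomorphism $\theta\colon V\to V'$ of singular graphs and a homeomorphism
$h\colon M\to M'$ such that
\begin{equation}\label{e:match}
h(A)=A'\quad\text{and}\quad h(B_v)=B'_{\theta(v)}\ \text{ for each } v\in V.
\end{equation}
\end{lemma}
\begin{proof}
$(\Rightarrow)$. A homeomorphism $X\to X'$ preserves links, so it carries $\Sigma$
onto $\Sigma'$ and $V_0$ onto $V_0'$. As noted above, we may arrange that it
carries $V$ onto $V'$. Regular neighbourhoods of $V'$ in the pair $(X',\Sigma')$
are unique up to isotopy \cite[Chapter 4]{rs}, so we may further arrange that it
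carries $X_0$ onto $X_0'$. Make it simplicial by subdividing. The space $M$ of
Definition~\ref{d:cut} is unaffected by subdivision, so the homeomorphism lifts to
the required $h$.

$(\Leftarrow)$. For each edge $e$, choose a homeomorphism
$\theta_e\colon\alpha_e\to\alpha'_{\theta(e)}$ that matches the endpoints as
prescribed by $\theta$. Let $a$ be a component of $A$ lying over $\alpha_e$, where
$e=\{u,v\}$. Then $h(a)$ joins $B'_{\theta(u)}$ to $B'_{\theta(v)}$. As there are no
multiple edges, $h(a)$ lies over $\alpha'_{\theta(e)}$. As there are no loops, the
two homeomorphisms $\nu'\circ h$ and $\theta_e\circ\nu$ from $a$ to
$\alpha'_{\theta(e)}$ agree at the endpoints. So they differ by a homeomorphism
$g_0$ of $a$, which is joined to the identity $g_1$ by an isotopy $g_t$ fixing the
endpoints.

The arc $a$ has a neighbourhood $a\times C$ in $M$, where $C$ is the cone over a
point or an arc. We may take it disjoint from the other components of $A$, and
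meeting the sets $B_v$ in $\partial a\times C$. Let $t\colon C\to[0,1]$ be the cone
parameter, equal to $0$ at the apex. The map $(x,c)\mapsto(g_{t(c)}(x),c)$ extends
by the identity to a homeomorphism of $M$ that preserves $A$ and each $B_v$.
Composing $h$ with these homeomorphisms, one for each arc $a$, we achieve
\[
\nu'\circ h=\theta_e\circ\nu\quad\text{on }\nu^{-1}(\alpha_e),
\text{ for every edge } e.
\]

Now $X_0$ is obtained by attaching $M$ to the arcs $\alpha_e$ along $\nu|_A$.
Hence $h$ and the maps $\theta_e$ together induce a homeomorphism $X_0\to X_0'$.
The link $\Lambda_v$ consists of $\nu(B_v)$ and one endpoint of each $\alpha_e$
with $v\in e$, so it is carried onto $\Lambda'_{\theta(v)}$. Coning extends this
map to a homeomorphism $X\to X'$.
\end{proof}

\begin{proof}[End of Proof of Theorem I]
Given $X$ and $X'$, compute their singular graphs and cut manifolds. There are
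finitely many graph isomorphisms $\theta$, and finitely many bijections between
the components of $M$ and those of $M'$. By Lemma~\ref{l:criterion}, it suffices
to decide, for a fixed $\theta$ and components $Q\subseteq M$ and $Q'\subseteq M'$
of equal dimension, whether some homeomorphism $Q\to Q'$ respects the subsets
in~(\ref{e:match}).

Suppose first that $Q$ and $Q'$ are surfaces. The homeomorphisms
$\partial Q\to\partial Q'$ that respect these subsets fall into finitely many
isotopy classes, which we can list. By the classification of surfaces, such a
homeomorphism extends if, and only if, the following two conditions hold. The
surfaces have the same Euler characteristic and orientability; and, if they are
orientable, the homeomorphism preserves all the induced boundary orientations or
reverses them all.

Suppose next that $Q$ and $Q'$ are $3$-manifolds. Write $V=\{v_1,\ldots,v_k\}$.
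Give $Q$ the pattern
\[
\Gamma=Q\cap\Bigl(A\cup\bigcup_{v\in V}\partial B_v\Bigr).
\]
Assign the colour $i$ to the faces contained in $B_{v_i}$, and the colour $k+1$ to
all other faces. Decorate $Q'$ likewise, using $\theta(v_1),\ldots,\theta(v_k)$.
The set $Q\cap B_{v_i}$ is the closure of the faces of colour $i$, and $Q\cap A$
is the closure of the part of $\Gamma$ outside these sets. So a homeomorphism
respects the subsets in (\ref{e:match}) exactly when it preserves patterns and
colours. Orient $Q$, try both orientations of $Q'$, and apply
Lemma~\ref{l:decorated}.

This proves the first assertion. The second follows by Lemmas~\ref{l:duality}
and~\ref{l:effective}.
\end{proof}

\section{Drilling out a loop: the case of five generators.}\label{s:five}

\begin{theoremII}[The recognition problem]
There is a term $w_0$ in five variables such that no algorithm decides, given a
term $w$ in five variables, whether $G(w)$ is isomorphic to $G(w_0)$. One may take
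$P(w_0)$ to be a connected $4$-manifold with boundary.
\end{theoremII}

Markov's reduction \cite{markov} varies the fundamental group of a closed
manifold. We keep the group fixed, and vary one boundary component instead. As in
his proof, the essential fact is that homotopic circles in a $4$-manifold are
isotopic.

\begin{lemma}\label{l:ambient}
There is a connected $4$-manifold $E\subseteq S^4$ which is a rational polyhedron,
and whose fundamental group has unsolvable word problem.
\end{lemma}
\begin{proof}
By the Novikov-Boone theorem \cite{boone}, some finite connected $2$-complex has
such a fundamental group. By a theorem of Stallings, every finite $2$-complex is
homotopy equivalent to a polyhedron in $\R^4$; see \cite{dr} for a proof.
Triangulate that polyhedron, and move its vertices slightly so that they become
rational. Take a rational regular neighbourhood, and place a small copy of it in
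the interior of a facet of the cube $[-1,1]^5$.
\end{proof}

Fix $E$ as in the lemma. Fix also finitely many rational polygonal loops in its
interior, with a common base point, that generate $\pi_1(E)$. Given a word $u$ in
these generators, concatenate the corresponding loops. After subdividing and
perturbing the vertices, we obtain an embedded rational polygon $\gamma_u$ in the
interior of $E$, freely homotopic to $u$. For the empty word, denoted $1$, take
the boundary of a small triangle.

Triangulate $E$ rationally with $\gamma_u$ as a subcomplex, and let $N_u$ be the
simplicial neighbourhood of $\gamma_u$ in the second barycentric subdivision. Set
\[
X_u=\overline{E\setminus N_u}.
\]
This is a rational polyhedron in $S^4$, and it can be computed from $u$.

\begin{lemma}\label{l:drill}
The manifolds $X_u$ and $X_1$ are homeomorphic if, and only if, $u=1$ in
$\pi_1(E)$.
\end{lemma}
\begin{proof}
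$(\Leftarrow)$. The circles $\gamma_u$ and $\gamma_1$ are homotopic in $E$.
Homotopic embeddings of a closed $m$-manifold in the interior of a manifold of
dimension at least $2m+2$ have ambient isotopic images \cite[Chapter 5]{rs}. So a
homeomorphism of $E$ carries $\gamma_u$ onto $\gamma_1$. By uniqueness of regular
neighbourhoods, we may assume that it carries $N_u$ onto $N_1$, and hence $X_u$
onto $X_1$.

$(\Rightarrow)$. For a connected manifold $Y$, let $b(Y)$ be the number of
components $F$ of $\partial Y$ for which $\pi_1(F)\to\pi_1(Y)$ is the trivial
homomorphism. This number is a homeomorphism invariant. Since $\gamma_u$ has
codimension three, $X_u$ is connected, and its inclusion in $E$ induces an
isomorphism of fundamental groups. The boundary of $X_u$ consists of $\partial E$
and one further component, $\partial N_u\cong S^1\times S^2$. The image of
$\pi_1(\partial N_u)$ in $\pi_1(E)$ is generated by a conjugate of $u$. Therefore
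\[
b(X_u)=\begin{cases} b(E)+1 & \text{if } u=1 \text{ in } \pi_1(E),\\
b(E) & \text{otherwise.}\end{cases}
\]
In particular, $b(X_u)=b(X_1)$ forces $u=1$.
\end{proof}

\begin{proof}[Proof of Theorem II]
Choose a term $w_0$ in five variables with $P(w_0)=X_1$. Given a word $u$, use
Lemma~\ref{l:effective} to compute a term $w$ in five variables with $P(w)=X_u$.
By Lemmas~\ref{l:duality} and~\ref{l:drill}, $G(w)$ is isomorphic to $G(w_0)$
exactly when $u=1$ in $\pi_1(E)$. An algorithm recognising $G(w_0)$ would thus
solve the word problem of $\pi_1(E)$, contrary to Lemma~\ref{l:ambient}.
\end{proof}

\section{Concluding remarks.}\label{s:conclusion}

Theorem I bounds the number of generators in both presentations. It is natural to
ask whether one bound is enough.

\begin{question}
Given a term $w$ in four variables and a term $w'$ in any number of variables, is
it decidable whether $G(w)$ and $G(w')$ are isomorphic?
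\end{question}

It is. If $P(w')$ has dimension greater than $3$, they are not isomorphic.
Otherwise we can decide whether $P(w')$ embeds in $\R^3$, by the theorem of
Matou\v{s}ek, Sedgwick, Tancer and Wagner \cite{mstw}, and whether it is a
$3$-sphere, by the Rubinstein-Thompson algorithm \cite{thompson}. If neither
holds, then $P(w')$ does not embed in $S^3$, and again they are not isomorphic. In
the remaining case the first assertion of Theorem I applies.

\begin{question}
Is the isomorphism problem solvable for MV-algebras, or equivalently for
$\ell$-groups with a distinguished strong unit, on two or three generators?
\end{question}

We leave this open. Such algebras are dual to rational polyhedra in the square or
the cube, so Theorem I decides a necessary condition for isomorphism. The
condition is not sufficient, because the homeomorphisms dual to isomorphisms must
also preserve the denominators of rational points. Thus the intervals $[0,1]$ and
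$[0,\frac12]$ give non-isomorphic MV-algebras, as they contain different numbers
of integer points.

\begin{thebibliography}{99}
\bibitem{baker} K. A. Baker, \emph{Free vector lattices}, Canad. J. Math.
\textbf{20} (1968), 58--66.
\bibitem{beynon1} W. M. Beynon, \emph{Duality theorems for finitely generated
vector lattices}, Proc. London Math. Soc. (3) \textbf{31} (1975), 114--128.
\bibitem{beynon2} W. M. Beynon, \emph{Applications of duality in the theory of
finitely generated lattice-ordered abelian groups}, Canad. J. Math. \textbf{29}
(1977), 243--254.
\bibitem{bonahon} F. Bonahon, \emph{Cobordism of automorphisms of surfaces}, Ann.
Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 237--270.
\bibitem{boone} W. W. Boone, \emph{The word problem}, Ann. of Math. (2)
\textbf{70} (1959), 207--265.
\bibitem{dr} A. N. Drani\v{s}nikov and D. Repov\v{s}, \emph{Embedding up to
homotopy type in Euclidean space}, Bull. Austral. Math. Soc. \textbf{47} (1993),
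145--148.
\bibitem{fmqs} S. Friedl, L. Munser, J. P. Quintanilha and Y. Santos Rego,
\emph{Canonical decompositions and algorithmic recognition of spatial graphs},
arXiv:2105.06905.
\bibitem{gm} A. M. W. Glass and J. J. Madden, \emph{The word problem versus the
isomorphism problem}, J. London Math. Soc. (2) \textbf{30} (1984), 53--61.
\bibitem{gp} A. M. W. Glass and F. Point, \emph{Finitely presented abelian
lattice-ordered groups}, in: Lecture Notes in Comput. Sci. \textbf{4460},
Springer, 2007.
\bibitem{gordon} C. McA. Gordon, \emph{On the homeomorphism problem for
4-manifolds}, arXiv:2106.06006.
\bibitem{hatcher} A. Hatcher, \emph{Notes on Basic 3-Manifold Topology}, Cornell
University.
\bibitem{hm} C. Hog-Angeloni and S. Matveev, \emph{Roots in 3-manifold topology},
Geom. Topol. Monogr. \textbf{14} (2008), 295--319.
\bibitem{jaco} W. Jaco, \emph{Lectures on Three-Manifold Topology}, CBMS Regional
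Conf. Ser. in Math. \textbf{43}, Amer. Math. Soc., 1980.
\bibitem{kuperberg} G. Kuperberg, \emph{Algorithmic homeomorphism of 3-manifolds
as a corollary of geometrization}, Pacific J. Math. \textbf{301} (2019), 189--241.
\bibitem{markov} A. A. Markov, \emph{The insolubility of the problem of
homeomorphy}, Dokl. Akad. Nauk SSSR \textbf{121} (1958), 218--220.
\bibitem{mstw} J. Matou\v{s}ek, E. Sedgwick, M. Tancer and U. Wagner,
\emph{Embeddability in the 3-sphere is decidable}, J. ACM \textbf{65} (2018);
arXiv:1402.0815.
\bibitem{matveev} S. Matveev, \emph{Algorithmic Topology and Classification of
3-Manifolds}, 2nd ed., Springer, 2007.
\bibitem{mundici} D. Mundici, \emph{Fans, decision problems and generators of free
abelian $\ell$-groups}, Forum Math. \textbf{29} (2017); arXiv:1507.00958.
\bibitem{rs} C. P. Rourke and B. J. Sanderson, \emph{Introduction to
Piecewise-Linear Topology}, Springer, 1972.
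\bibitem{tancer} M. Tancer, \emph{Simpler algorithmically unrecognizable
4-manifolds}, arXiv:2310.07421.
\bibitem{thompson} A. Thompson, \emph{Thin position and the recognition problem
for $S^3$}, Math. Res. Lett. \textbf{1} (1994), 613--630.
\bibitem{tworelator} \emph{Undecidability in two-relator presentations and
four-manifolds}, preprint, arXiv:2612.23192.
\bibitem{whittlesey} E. F. Whittlesey, \emph{Finite surfaces: a study of finite
2-complexes}, Math. Mag. \textbf{34} (1960), 11--22 and 67--80.
\end{thebibliography}
\end{document}
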